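\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\x{{\bf x}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{open}[thm]{Open Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Plane arrangements, symmetric rigidity and derandomization through principal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic polynomial time algorithm for the generic rigidity of plane frameworks with forced symmetry. It works for every discrete group of isometries, with a fixed or a flexible lattice. Such algorithms were known for orientation-preserving groups and for some groups with reflections. The dihedral groups with a half-turn, where the natural counting condition is false, and most wallpaper groups with reflections had remained open. The result follows from a new case of Polynomial Identity Testing: we compute the rank of any symbolic matrix with rows $A_i\x$, where each $A_i$ has rank at most two and equal row and column spaces. Raz and Wigderson solved the skew-symmetric case. Rigidity needs the symmetric one.

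The proof has two ingredients. Lov\'asz' formula for generic hyperplane sections confines every failure of the counting condition to disjoint blocks, which submodular minimization can find. Inside a block, dependence means that two explicit matrices have the same principal minors. This also yields a structure theorem: every failure is assembled, by 2-sums, from linear motions and from constant linear identities such as the one behind Bottema's mechanism.
\end{abstract}

\section{Introduction}

The algorithm of this paper has an algebraic and a geometric reading. Algebraically, it derandomizes the rank computation for a family of symbolic matrices. Geometrically, it counts the degrees of freedom of a generic plane framework that must keep a prescribed symmetry while it moves. Both rest on a description of the dependencies among certain lines chosen in an arrangement of planes. We introduce these three topics in turn.

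\subsection{Symbolic matrices with rows of rank two}

Let $\K$ be a field of characteristic zero and let $\x=(x_1,\dots,x_N)$ be indeterminates. We use the notation of Raz and Wigderson~\cite{RW}. For a class $R$ of maps, PIT($R$) is the problem of computing the rank over $\K(\x)$ of a matrix whose rows have the form $r(\x)$, $r\in R$. Random substitution solves this problem, and the challenge is to do without it.

The class $R_2$ of \cite{RW} consists of the maps $\x\mapsto(uv^T-vu^T)\x$. Such a row spans the intersection of the plane $\langle u,v\rangle$ with the generic hyperplane $\x^\perp$. A formula of Lov\'asz~\cite{Lov} therefore gives the rank, and submodular optimization evaluates the formula~\cite{RW}.

Now change the sign. The row $(uv^T+vu^T)\x$ is the gradient of a product of two linear forms. It still lies in the plane $\langle u,v\rangle$, but the planes no longer determine the rank. For example, the triples
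$$
x_1x_2,\quad x_2x_3,\quad x_3x_1\qquad\text{and}\qquad x_1^2-x_2^2,\quad x_2^2-x_3^2,\quad x_3^2-x_1^2
$$
define the same three planes. The first has independent gradients and the second does not.

We treat both signs together. A square matrix $A$ is {\em range-symmetric} if $\im A=\im A^T$. Let $R_2^*$ be the class of maps $\x\mapsto A\x$ with $A$ range-symmetric of rank at most two. It includes all symmetric and all skew-symmetric matrices of rank at most two.

\begin{thm}\label{main}
PIT($R_2^*$) is solved by a deterministic algorithm that uses polynomially many field operations. Over a fixed number field, it runs in polynomial time in the bit model.
\end{thm}

By the Jacobian criterion, this computes the transcendence degree of any family of products of two linear forms. Range symmetry is a natural boundary. Without it, rank two allows the rows $x_1u+x_jv$, and these already express arbitrary symbolic determinants (\cite{Val}; see \cite[Theorem 1.2]{RW}).

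\subsection{Rigidity with forced symmetry}\label{sec:introrig}

Let $\Gamma$ be a discrete group of isometries of the plane, and write $\gamma p=O_\gamma p+\tau_\gamma$ with $O_\gamma$ orthogonal. A $\Gamma$-symmetric bar-and-joint framework is encoded by a finite {\em gain graph}. There is one vertex $j$, with position $p_j\in\R^2$, for each orbit of joints. There is one directed edge $e=(j,k)$, with a label $\gamma\in\Gamma$, for each orbit of bars. The corresponding bar vector is
\begin{equation}\label{bar}
\delta_e=p_j-O_\gamma p_k-\tau_\gamma .
\end{equation}
In the {\em fixed lattice} model the only parameters are the $p_j$. In the {\em flexible lattice} model the translation parts vary too, subject to the linear equations $\tau_{\gamma\gamma'}=\tau_\gamma+O_\gamma\tau_{\gamma'}$.

The Jacobian of the functions $\|\delta_e\|^2$ with respect to the parameters is the {\em orbit rigidity matrix}~\cite{SW}. Its kernel consists of the infinitesimal motions that preserve the symmetry. The gain graph is {\em rigid} if, for generic parameters, this kernel contains only the motions induced by isometries of the plane. Rigidity is thus decided by the generic rank of the matrix.

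For trivial $\Gamma$, this rank is given by the count of Pollaczek-Geiringer and Laman~\cite{Lam}. Similar counts are known for many groups (see Section~\ref{sec:related}). Jord\'an, Kaszanitzky and Tanigawa~\cite{JKT} proved one for the dihedral groups of order $2k$ with $k$ odd. They showed that it fails for even $k$, and left that case open. To our knowledge, neither a good characterization nor a deterministic polynomial time algorithm has been known for those groups, or for the wallpaper groups that contain them.

\begin{open}\label{problem}
Characterize generic rigidity with forced symmetry, and decide it in deterministic polynomial time, for every discrete group of plane isometries.
\end{open}

The following theorem gives the algorithm, and the next subsection gives the characterization.

\begin{thm}\label{rigid}
For every discrete group of plane isometries, with a fixed or a flexible lattice, the generic rank of the orbit rigidity matrix can be computed deterministically within the bounds of Theorem~\ref{main}. The same holds for any system of bars whose vectors $\delta_e\in\R^2$ are given affine functions of the parameters.
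\end{thm}

\subsection{Counts and singular blocks}\label{sec:introblocks}

Let $E$ index a finite family of nonzero range-symmetric matrices $A_i$ of rank at most two. Repetitions are allowed. For $F\subseteq E$ put
$$
V(F)=\sum_{i\in F}\im A_i,\qquad d(F)=\dim V(F).
$$
Call $F$ {\em independent} if the rows $A_i\x$, $i\in F$, are linearly independent over $\K(\x)$.

\begin{defin}
A set $F$ is {\em sparse} if $|P|\le d(P)$ for all $P\subseteq F$. A {\em block} is a nonempty set $C$ such that $|C|=d(C)$ and $|P|<d(P)$ for all nonempty $P\subsetneq C$. A block is {\em singular} if it is not independent.
\end{defin}

\begin{thm}\label{count}
A set is independent if and only if it is sparse and contains no singular block. The blocks contained in a sparse set are pairwise disjoint.
\end{thm}

A block with one element is never singular. To describe the other blocks we need one more notion. A {\em separation} of a block $C$ is a partition $C=X_1\cup X_2$ with $|X_k|\ge2$ and $d(X_k)=|X_k|+1$ for $k=1,2$. In this case $f_0=V(X_1)\cap V(X_2)$ is a plane. If $A_0$ is a range-symmetric matrix with image $f_0$, then $X_1\cup\{0\}$ and $X_2\cup\{0\}$ are smaller blocks (Lemma~\ref{twosum}). We call $C$ their {\em 2-sum}.

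\begin{thm}\label{structure}
A block $C$ with $|C|\ge2$ is singular if and only if at least one of the following holds.
\begin{enumerate}
\item[(a)] The matrices $A_i$, $i\in C$, are linearly dependent over $\K$.
\item[(b)] There is a matrix $B$ such that the matrices $BA_i$, $i\in C$, are skew-symmetric and not all zero.
\item[(c)] $C$ is a 2-sum of two singular blocks.
\end{enumerate}
\end{thm}

In case (b), $B^T\x$ is an infinitesimal motion that depends linearly on $\x$. Rotations are motions of this kind, and they account for the $3$ in Laman's count $2n-3$. Case (a) accounts for Bottema's mechanism, a counterexample to the count for even $k$ (see Section~\ref{sec:frameworks}). The theorem says that these two phenomena generate all failures. Our characterization is thus a count together with linear-algebraic conditions on disjoint blocks; we do not translate those conditions into a list of forbidden gain graphs.

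The idea of the proof is as follows. The row $A_i\x$ is determined, up to a scalar, by the slope of the line that $\x^\perp$ cuts out of the plane $\im A_i$. We apply Lov\'asz' formula to these {\em slopes} rather than to the rows. It shows that the slopes are algebraically independent on any set that contains no block. On a block they satisfy a single relation, a determinant of degree one in each variable. The determinant of our rows has the same shape, so it vanishes exactly when the two determinants are proportional.

\subsection{Related works and applications}\label{sec:related}

The use of generic hyperplane sections in rigidity is due to Lov\'asz and Yemini~\cite{LY}. We follow Raz and Wigderson~\cite{RW} in viewing it as a statement about symbolic rank, and in using submodular minimization to derandomize.

Counting theorems under symmetry were proved by Ross~\cite{Ross} for a fixed lattice of translations, and by Malestein and Theran for flexible lattices~\cite{MT13}, for orientation-preserving wallpaper groups~\cite{MT14}, and for rotations or a single reflection~\cite{MT15}. The paper \cite{JKT} covers cyclic and odd dihedral groups. Esson, Kastis and Schulze~\cite{EKS} treat the wallpaper groups $pm$, $cm$ and $pg$ with a fixed lattice. Tanigawa~\cite{Tan} applied Lov\'asz' formula to gain graphs. Bernstein~\cite{Ber} treated groups of translations and rotations through Hadamard products of two linear spaces, and Antolini, Dewar and Tanigawa~\cite{ADT} derived his theorem on such products from Lov\'asz' formula. In that setting each squared length is a product of linear forms in two separate sets of variables. A reflection mixes the two sets.

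Three further ideas that we use come from earlier work. Comparing the directions of the bars with their quarter turns is the method of ``special pairs'' in \cite{MT15}. For ordinary graphs, the determinantal relation among the slopes of a rigidity circuit was studied by Martin~\cite{Mar}. Finally, we use as black boxes the theorem of Hartfiel and Loewy~\cite{HL,Loe} on matrices with equal principal minors, and the algorithm of Chatterjee, Ghosh, Gurjar and Raj~\cite{CGGR} for testing that property.

Theorem~\ref{rigid} also covers joints that lie on mirrors or rotation centers, and joints that slide along prescribed, possibly non-generic, lines. It does not address motions that break the symmetry.

\subsection{Organization of this paper}

Section~\ref{sec:defs} defines slopes and recalls the theorems of Lov\'asz and Rado. Section~\ref{sec:sparse} proves Theorem~\ref{count}, and Section~\ref{sec:alg} proves Theorem~\ref{main}. The structure theorem is proved in Section~\ref{sec:structure}; it is not needed for the algorithm. Section~\ref{sec:frameworks} returns to frameworks.

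\section{Planes, slopes and generic hyperplanes}\label{sec:defs}

Write $f_i=\im A_i$. If $\dim f_i=1$, then $\{i\}$ is a block, and $A_i\x$ is a nonzero multiple of a constant vector spanning $f_i$.

Suppose that $\dim f_i=2$, and choose a basis $u_i,v_i$ of $f_i$. The rows of $A_i$ lie in $f_i$, so there are unique vectors $u_i',v_i'$ with
\begin{equation}\label{twobases}
A_i=u_i'v_i^T-v_i'u_i^T .
\end{equation}
They span $\im A_i$, so they form a second basis of $f_i$. Conversely, any two bases of a plane define a range-symmetric matrix by \eqref{twobases}. The {\em slope} of $i$ is
$$
s_i=\frac{v_i\cdot\x}{u_i\cdot\x}\in\K(\x).
$$
The vector $s_iu_i-v_i$ spans $f_i\cap\x^\perp$, while our row is
\begin{equation}\label{row}
A_i\x=(u_i\cdot\x)\,(s_iu_i'-v_i').
\end{equation}
Here and below, subspaces of $\K^N$ are extended to $\K(\x)$ when needed.

We use two classical results.

\begin{thm}[{Lov\'asz~\cite{Lov}; see \cite[Theorems 5.2 and 7.1]{RW}}]\label{lovasz}
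For every $F\subseteq E$,
$$
\dim\sum_{i\in F}(f_i\cap\x^\perp)=\min_\Pi\sum_{P\in\Pi}(d(P)-1),
$$
where $\Pi$ ranges over the partitions of $F$ into nonempty parts.
\end{thm}

\begin{thm}[Rado~\cite{Rado}]\label{rado}
Let $W\subseteq\K^N$ be a subspace, and let $a_i,b_i$ be a basis of $f_i$ for $i\in F$. Suppose that $\dim(W+V(P))-\dim W\ge|P|$ for all $P\subseteq F$. Then one can choose $w_i\in\{a_i,b_i\}$ so that the $w_i$ are linearly independent modulo $W$.
\end{thm}

Such a choice is found in polynomial time by matroid intersection~\cite{Edm}. We will also use the following consequence. Under the same hypothesis, {\em if the elements $t_i$ are algebraically independent over $\K$, then the vectors $t_ia_i-b_i$ are linearly independent modulo $W$.} Indeed, a nonzero maximal minor of the $w_i$ modulo $W$ is, up to sign, a coefficient of the corresponding minor of these vectors.

\section{Properties of sparse sets}\label{sec:sparse}

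The main lemma of this section turns Lov\'asz' formula into a statement about slopes.

\begin{lem}\label{slopes}
If $F$ contains no block, then each $f_i$, $i\in F$, is a plane, and the slopes $s_i$, $i\in F$, are algebraically independent over $\K$.
\end{lem}

\begin{proof}
Suppose that some nonempty $P\subseteq F$ has $d(P)\le|P|$, and take $P$ minimal. If $|P|=1$, then $d(P)=1$. Otherwise $d(P)\ge d(P\setminus\{i\})\ge|P|$ for $i\in P$. Either way $P$ is a block, a contradiction. Hence $d(P)\ge|P|+1$ for all nonempty $P\subseteq F$, and in particular each $f_i$ is a plane.

The minimum in Theorem~\ref{lovasz} is therefore at least $|F|$, so the vectors $s_iu_i-v_i$ are linearly independent. The gradient of $s_i$ is $-(s_iu_i-v_i)/(u_i\cdot\x)$. The lemma follows from the Jacobian criterion.
\end{proof}

Call a set $P$ {\em tight} if $|P|=d(P)$. Inside a sparse set, the blocks are exactly the minimal nonempty tight sets.

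\begin{lem}\label{lattice}
The tight subsets of a sparse set are closed under union and intersection. In particular, the blocks in a sparse set are pairwise disjoint and their union is tight.
\end{lem}

\begin{proof}
For tight $P$ and $Q$, sparsity and the submodularity of $d$ give
$$
|P\cup Q|+|P\cap Q|\le d(P\cup Q)+d(P\cap Q)\le d(P)+d(Q)=|P|+|Q|.
$$
The two ends are equal, so $P\cup Q$ and $P\cap Q$ are tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
The second assertion is part of Lemma~\ref{lattice}. An independent set contains no singular block by definition, and it is sparse because $A_i\x\in f_i$.

Conversely, let $F$ be sparse with no singular block. Let $T$ be the union of its blocks, and put $W=V(T)$. The rows of a nonsingular block $C$ span $V(C)$. Hence the rows of $T$ span $W$. Since $\dim W=|T|$ by Lemma~\ref{lattice}, they form a basis of $W$ over $\K(\x)$.

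It remains to show that the rows of $F\setminus T$ are independent modulo $W$. The point is that $W$ is defined over $\K$. For $P\subseteq F\setminus T$, sparsity gives
$$
\dim(W+V(P))-\dim W=d(T\cup P)-|T|\ge|P|.
$$
The set $F\setminus T$ contains no block, so its slopes are algebraically independent by Lemma~\ref{slopes}. By Theorem~\ref{rado} and its consequence, the vectors $s_iu_i'-v_i'$, $i\in F\setminus T$, are independent modulo $W$. By \eqref{row}, so are the rows.
\end{proof}

\section{An algorithm for PIT($R_2^*$)}\label{sec:alg}

\subsection{High-level description}

After discarding zero matrices, we build a maximal independent set greedily.
\begin{enumerate}
\item $I\leftarrow\emptyset$.
\item {\bf For} each $i\in E$:
\begin{enumerate}
\item[2.1.] Test whether $I\cup\{i\}$ is sparse. If it is, list its blocks.
\item[2.2.] If it is sparse and none of its blocks is singular, $I\leftarrow I\cup\{i\}$.
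\end{enumerate}
\item {\bf Return} $|I|$.
\end{enumerate}

The two steps inside the loop are provided by the next two lemmas. Both hold with the complexity bounds of Theorem~\ref{main}.

\begin{lem}\label{find}
One can efficiently test whether a set is sparse and, if so, list its blocks.
\end{lem}

\begin{lem}\label{test}
One can efficiently test whether a block is singular.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}, assuming the lemmas]
By Theorem~\ref{count}, the element $i$ is added exactly when $I\cup\{i\}$ is independent. So the final set $I$ indexes a basis of the row space. The blocks found in one iteration are disjoint, so Lemma~\ref{test} is applied at most $|E|^2$ times in total. Every call is made on a subfamily of the input.
\end{proof}

\subsection{Finding the blocks}

We use Schrijver's theorem~\cite{Schr} that a submodular function given by an oracle can be minimized in strongly polynomial time.

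\begin{proof}[Proof of Lemma~\ref{find}]
Let $F$ be the given set. The function $h(P)=d(P)-|P|$ is submodular, and Gaussian elimination evaluates it. The set $F$ is sparse exactly when the minimum of $h$ on its subsets is $0$.

Suppose that $F$ is sparse. For each $j\in F$, minimize the submodular function $(|F|+1)h(P)+|P|$ over the sets $P\subseteq F$ that contain $j$. If $j$ lies in a tight subset of $F$, the minimizer is the smallest such subset, which is unique by Lemma~\ref{lattice}. The blocks are the inclusion-minimal sets among the tight sets found in this way.
\end{proof}

\subsection{Testing one block}

Let $C=\{1,\dots,m\}$ be a block with $m\ge2$, so that all its $f_i$ are planes. Fix coordinates on the $m$-dimensional space $V(C)$. With new variables $t_1,\dots,t_m$, define
$$
D(t)=\det(t_iu_i-v_i)_{i\in C},\qquad D'(t)=\det(t_iu_i'-v_i')_{i\in C}.
$$
Both polynomials have degree at most one in each variable. Both are nonzero, by Theorem~\ref{rado} with $W=0$.

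\begin{lem}\label{prop}
For any choice of the bases $u_i,v_i$, the block $C$ is singular if and only if $D'$ is a scalar multiple of $D$.
\end{lem}

\begin{proof}
Let $\mathfrak p\subset\K[t]$ be the prime ideal of polynomials that vanish at $s=(s_1,\dots,s_m)$. The $m$ vectors $s_iu_i-v_i$ lie in $V(C)\cap\x^\perp$, which has dimension $m-1$. Hence $D\in\mathfrak p$.

A proper subset of $C$ contains no block. By Lemma~\ref{slopes}, any $m-1$ of the slopes are algebraically independent. It follows that $\mathfrak p$ has height one, so it is generated by one polynomial $D_0$, and that $D_0$ involves every variable. A multiple of $D_0$ that has degree at most one in each variable is therefore a scalar multiple of $D_0$. In particular this applies to $D$.

By \eqref{row}, the block is singular exactly when $D'\in\mathfrak p$. By the previous paragraph, this means that $D'$ is a scalar multiple of $D$.
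\end{proof}

We now put this condition in matrix form. By Theorem~\ref{rado}, we may choose the bases so that $u_1,\dots,u_m$ is a basis of $V(C)$. Then the monomial $t_1\cdots t_m$ occurs in $D$. If $u_1',\dots,u_m'$ is not a basis, this monomial is missing from the nonzero polynomial $D'$, and $C$ is not singular. Otherwise, define $m\times m$ matrices $G$ and $G'$ by
\begin{equation}\label{G}
v_i=\sum_jG_{ij}u_j,\qquad v_i'=\sum_jG'_{ij}u_j'.
\end{equation}
Up to nonzero scalars, $D=\det(\diag(t)-G)$ and $D'=\det(\diag(t)-G')$. In both determinants $t_1\cdots t_m$ has coefficient $1$, and the other coefficients are signed principal minors. Lemma~\ref{prop} thus gives
\begin{equation}\label{pme}
C\text{ is singular}\iff\det G[X,X]=\det G'[X,X]\ \text{ for all }X\subseteq C .
\end{equation}
There are exponentially many minors, but they can be compared efficiently.

\begin{thm}[Chatterjee, Ghosh, Gurjar and Raj~\cite{CGGR}]\label{cggr}
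There is a deterministic polynomial time algorithm that, given two square matrices over any field, decides whether all their corresponding principal minors are equal.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{test}]
A block of size one is not singular. For a larger block, choose the $u_i$ by matroid intersection and compute the $u_i',v_i'$ from \eqref{twobases}. If the $u_i'$ are dependent, answer ``not singular''. Otherwise compute $G$ and $G'$, and apply Theorem~\ref{cggr} to \eqref{pme}.

It remains to bound the bit complexity over a fixed number field $\mathbb Q(\theta)$, with $\theta$ an algebraic integer. The matrices $G,G'$ are obtained from the input by linear algebra, so they have polynomial size. Multiply both by a common denominator, so that their entries lie in $\mathbb Z[\theta]$. The difference of two corresponding minors then has norm at most $2^L$ in absolute value, for some polynomially bounded $L$. For each of the first $L+1$ primes $p$, map $\mathbb Z[\theta]$ to a finite field of characteristic $p$ and apply Theorem~\ref{cggr} there. A nonzero difference can vanish in this field only if $p$ divides its norm, which happens for at most $L$ primes. So \eqref{pme} holds exactly when all these tests succeed.
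\end{proof}

\section{The structure of singular blocks}\label{sec:structure}

We first show that singularity can be checked separately on the two sides of a separation.

\begin{lem}\label{twosum}
Let $(X_1,X_2)$ be a separation of a block $C$, and let $f_0=V(X_1)\cap V(X_2)$.
\begin{enumerate}
\item[(i)] For every range-symmetric $A_0$ with image $f_0$, the sets $C_k=X_k\cup\{0\}$, $k=1,2$, are blocks.
\item[(ii)] $C$ is singular if and only if $A_0$ can be chosen so that both $C_1$ and $C_2$ are singular.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\dim f_0=d(X_1)+d(X_2)-d(C)=2$ and $d(C_1)=d(X_1)=|C_1|$. Nonempty subsets $P\subseteq X_1$ satisfy $d(P)>|P|$, since $C$ is a block. Now let $P\subsetneq X_1$. Both $V(P\cup\{0\})$ and $V(X_2)$ contain $f_0$, so
$$
|P|+|X_2|+1\le d(P\cup X_2)\le d(P\cup\{0\})+d(X_2)-2 .
$$
Hence $d(P\cup\{0\})\ge|P|+2$. So $C_1$ is a block, and by symmetry so is $C_2$. This proves (i).

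For (ii), fix coordinates on $V(X_k)$. For $w\in f_0$, let $\Delta_k(w)$ be the determinant of the vectors $t_iu_i-v_i$, $i\in X_k$, followed by $w$. This defines a linear map
$$
\Delta_k:f_0\to\K[t_i:i\in X_k].
$$
It is injective: for $w\ne0$, apply Theorem~\ref{rado} with $W=\langle w\rangle$, using $d(P)\ge|P|+1$ for nonempty $P\subseteq X_k$. Define the injective map $\Delta_k'$ in the same way from the vectors $t_iu_i'-v_i'$.

Let $u_0,v_0$ be a basis of $f_0$, and put $\varepsilon=u_0\otimes v_0-v_0\otimes u_0$. Write $V(C)=W_1\oplus f_0\oplus W_2$, where $V(X_k)=W_k\oplus f_0$. Expand the determinants $D$ and $D'$ along the rows in $X_1$. A nonzero term must use all the columns of $W_1$ and one of the two columns of $f_0$. Thus, up to nonzero scalars,
\begin{equation}\label{laplace}
D=(\Delta_1\otimes\Delta_2)(\varepsilon),\qquad D'=(\Delta_1'\otimes\Delta_2')(\varepsilon).
\end{equation}

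By \eqref{twobases}, choosing $A_0$ amounts to choosing an automorphism $\varphi$ of $f_0$, with $u_0'=\varphi u_0$ and $v_0'=\varphi v_0$. The two determinants of the block $C_k$ are $\Delta_k(t_0u_0-v_0)$ and $\Delta_k'(t_0u_0'-v_0')$. By Lemma~\ref{prop}, $C_k$ is singular exactly when $\Delta_k'\circ\varphi$ is proportional to $\Delta_k$.

Suppose that this holds for $k=1,2$. Since $(\varphi\otimes\varphi)\varepsilon=(\det\varphi)\,\varepsilon$, equation \eqref{laplace} shows that $D'$ is proportional to $D$. So $C$ is singular.

Conversely, suppose that $D'$ is proportional to $D$. By \eqref{laplace} and injectivity, $D$ is a tensor of rank two whose factor spaces are $\Delta_1(f_0)$ and $\Delta_2(f_0)$, and similarly for $D'$. Hence $\Delta_k'(f_0)=\Delta_k(f_0)$, so $\Delta_k=\Delta_k'\circ\varphi_k$ for automorphisms $\varphi_k$ of $f_0$. By injectivity again, $(\varphi_1\otimes\varphi_2)\varepsilon$ is proportional to $\varepsilon$, and hence to $(\varphi_1\otimes\varphi_1)\varepsilon$. As $\varepsilon$ is nondegenerate, $\varphi_2$ is proportional to $\varphi_1$. The choice $\varphi=\varphi_1$ makes both $C_1$ and $C_2$ singular.
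\end{proof}

For blocks with no separation we use the following theorem. An $m\times m$ matrix $G$ is {\em irreducible} if $G[X,\overline X]\neq0$ for every nonempty proper subset $X$ of the indices. A {\em cut} of $G$ is a set $X$ with $2\le|X|\le m-2$ such that $G[X,\overline X]$ and $G[\overline X,X]$ both have rank one.

\begin{thm}[{Hartfiel and Loewy~\cite{HL,Loe}; see \cite[Theorem 1.1]{CGGR}}]\label{loewy}
Let $G,G'$ be irreducible matrices over a field, with equal corresponding principal minors. If $G$ has no cut, then $G'=\Lambda G\Lambda^{-1}$ or $G'=\Lambda G^T\Lambda^{-1}$ for an invertible diagonal matrix $\Lambda$.
\end{thm}

The two alternatives will become cases (b) and (a) of Theorem~\ref{structure}.

\begin{proof}[Proof of Theorem~\ref{structure}]
Condition (a) clearly makes $C$ singular, and (c) does so by Lemma~\ref{twosum}. Under (b), we have $(B^T\x)\cdot(A_i\x)=\x^TBA_i\x=0$ for all $i\in C$. The vector $B^T\x$ is not orthogonal to $V(C)$, since some $BA_i$ is nonzero. So the rows do not span $V(C)$, and $C$ is singular.

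Now let $C$ be singular. If it has a separation, Lemma~\ref{twosum} gives (c), so assume that it has none. The matrices $G,G'$ of \eqref{G} are defined, and they have equal principal minors by \eqref{pme}. For $X\subseteq C$, equation \eqref{G} gives
$$
d(X)=|X|+\rank G[X,\overline X]=|X|+\rank G'[X,\overline X].
$$
Since $C$ is a block, $G$ and $G'$ are irreducible. A cut of $G$ would be a separation of $C$. So Theorem~\ref{loewy} applies. Write $\Lambda=\diag(\lambda_1,\dots,\lambda_m)$.

Suppose first that $G'_{ij}=\lambda_iG_{ij}\lambda_j^{-1}$. Choose a matrix $B$ with $Bu_i'=\lambda_iu_i$ for all $i\in C$. Then
$$
Bv_i'=\sum_jG'_{ij}\lambda_ju_j=\lambda_iv_i .
$$
By \eqref{twobases}, $BA_i=\lambda_i(u_iv_i^T-v_iu_i^T)$, which is (b).

Suppose next that $G'_{ji}=\lambda_jG_{ij}\lambda_i^{-1}$. Substituting \eqref{G} into \eqref{twobases}, we obtain
$$
\sum_i\lambda_i^{-1}A_i=\sum_{i,j}\bigl(\lambda_i^{-1}G_{ij}-\lambda_j^{-1}G'_{ji}\bigr)\,u_i'u_j^T=0,
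$$
which is (a).
\end{proof}

\section{From frameworks to symbolic matrices}\label{sec:frameworks}

\begin{proof}[Proof of Theorem~\ref{rigid}]
In both lattice models, \eqref{bar} is an affine function of finitely many free parameters. In the flexible model these are the $p_j$ together with coordinates on the solution space of $\tau_{\gamma\gamma'}=\tau_\gamma+O_\gamma\tau_{\gamma'}$. That space is finite-dimensional because $\Gamma$ is finitely generated. It is therefore enough to prove the second assertion.

Let $x_1,\dots,x_N$ be the parameters. Add a variable $x_0$, and put $\x=(x_0,x_1,\dots,x_N)$. Write $\delta_e=(a_e\cdot\x,\ b_e\cdot\x)$ at $x_0=1$, and define
$$
A_e=a_ea_e^T+b_eb_e^T,\qquad A_*=\mathbf e_0\mathbf e_0^T,
$$
where $\mathbf e_0$ is the coordinate vector of $x_0$. These matrices are symmetric and have rank at most two.

The row $A_*\x$ spans $\langle\mathbf e_0\rangle$. Modulo $\mathbf e_0$, the row $A_e\x$ equals $x_0/2$ times the gradient of $\|\delta_e\|^2$ at the generic point $(x_1/x_0,\dots,x_N/x_0)$. So the generic rank of the rigidity matrix is one less than the rank of the rows $A_*\x$ and $A_e\x$. Theorem~\ref{main} computes the latter.
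\end{proof}

Theorems~\ref{count} and~\ref{structure}, applied to the same matrices, characterize the independent sets of bars. Together with Theorem~\ref{rigid}, this answers Problem~\ref{problem}.

We close by spelling out the case of a finite group $\Gamma\subset O(2)$. Here the $\delta_e$ are linear, so $x_0$ and $A_*$ are not needed. The number $d(F)$ is the codimension of the space $\{p:\delta_e=0\text{ for all }e\in F\}$, and it is additive over the connected components of $F$. Let $F$ be connected with $n$ vertices, and let $\Gamma_F$ be the group generated by the labels of its closed walks at a base vertex. A solution $p$ is determined by a vector fixed by $\Gamma_F$. Therefore
$$
d(F)=\begin{cases}
2n-2&\text{if $\Gamma_F$ is trivial,}\\
2n-1&\text{if $\Gamma_F$ is generated by one reflection,}\\
2n&\text{otherwise.}
\end{cases}
$$
Sparsity and blocks are thus read off the gain graph. If $\Gamma_F$ consists of rotations, the infinitesimal rotation makes every block in $F$ singular, as in case (b). This lowers the bounds $2n-2$ and $2n$ to the familiar $2n-3$ and $2n-1$.

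For case (a), suppose that $\Gamma$ contains the half-turn $-I$ and a reflection $\sigma$. Join two vertices, at $p$ and $q$, by four edges labelled $I,-I,\sigma,-\sigma$. These edges form a block with $d=4$, and they satisfy all the counts above. The block is nevertheless singular, because
$$
\|p-q\|^2+\|p+q\|^2=\|p-\sigma q\|^2+\|p+\sigma q\|^2 .
$$
The resulting flexible framework on $K_{4,4}$ is Bottema's mechanism.

\begin{remark}
Prescribing the direction of a bar, instead of its length, contributes the skew-symmetric matrix $a_eb_e^T-b_ea_e^T$, which also belongs to our class. So the algorithm and the characterization apply to arbitrary mixtures of length and direction constraints, under every symmetry group.
\end{remark}

\end{document}
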